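\documentclass[oneside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bo}{\partial\Omega}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Separation of the sound speed from unknown optical coefficients]
{Separation of a common unknown and applications to photoacoustic
tomography with unknown sound speed and optical coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This work concerns the recovery of the sound speed $c$ in photoacoustic
tomography when the Gr\"uneisen parameter $\Gamma$, the absorption $\mu$, the
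diffusion coefficient $D$ and the illuminations are all unknown. We prove that
the acoustic data of a finite complete set of illuminations determine $c$, the
initial pressures and the two optical quantities that are identifiable when $c$
is known. For smooth initial pressures the recovery is Lipschitz stable. The
geometric hypothesis is the existence of a strictly convex function without
critical points, as in the classical problem with a known source.

The setting resembles the separation problem of Alberti and Ammari, except
that the competing unknowns are also shared by all the measurements. The
role of incoherence is taken by the trace-free Hessian of $\Gamma^2\mu^2/D$ in
the acoustic metric. As an application we show that, in every dimension
$d\ge2$ and for an open dense set of optical coefficients, $2d+2$ generic
illuminations are enough.
\end{abstract}
\maketitle

\section{Introduction}

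Photoacoustic tomography is a hybrid imaging modality in which a light pulse
supplies the contrast and the ultrasound wave that it generates supplies the
resolution. The light intensity $u$ creates the initial pressure
$f=\Gamma\mu u$, where $\Gamma$ is the Gr\"uneisen parameter and $\mu$ is the
absorption. The inversion is customarily split in two. The acoustic step finds
$f$ from the pressure recorded on the boundary, and the quantitative step
extracts optical information from $f$ \cite{BR,BU}. The acoustic step
presupposes the sound speed $c$, which in tissue is not known.

If $f$ is known and $\Delta f\neq0$, one measurement determines $c$ under a
convexity condition \cite{IY,SU1}. If $f$ is unknown as well, the linearized
problem is unstable in every Sobolev scale \cite{SU2}. Uniqueness has been
proved under structural hypotheses, such as harmonicity \cite{LU,KM},
monotonicity \cite{KU}, the dominance of one error over the other \cite{Ac}, or
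a constitutive relation between the source and the speed \cite{Mo}. Recent
stability estimates can be found in \cite{KL,LUY,MZ}. All these works deal with
a single measurement.

In practice the same tissue can be illuminated several times. Kirsch and
Scherzer \cite{KS} used a continuum of sectional illuminations. Ding, Ren and
Vall\'elian \cite{DRV} proposed to recover the acoustic and optical coefficients
directly from finitely many diffusive illuminations, and observed numerically
that this stabilizes the joint reconstruction of $c$ and $\mu$ (see also
\cite{Su}). They pointed out the lack of a general uniqueness theorem and left
the stability analysis open. We answer both questions, for generic smooth
optical coefficients and under a convexity condition on $c$, in the strongest
form of the problem: \emph{none} of the three optical coefficients is known,
and neither are the illuminations.

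We take the theme of a common unknown from Alberti and Ammari \cite{AA}, who take the
acoustic step for granted and study the separation of signals $h_i=a+g_i$. An
error in the common component $a$ has to be compensated in every measurement.
An uncertainty principle makes this impossible once the measurements are varied
enough to form what they call a complete set. We keep this terminology, with $c$ as
the common component. Sparsity is not used: its place is taken by the fact that
all the initial pressures solve one unknown elliptic equation.

There is a new obstacle. The optical coefficients are common unknowns too, and
so they can imitate an error in $c$ in all the measurements at once. At leading
order, adding illuminations does not remove this ambiguity. We show that the
imitation breaks down at the fourth time derivative of the pressure, and that
the defect is the trace-free Hessian of $\Gamma^2\mu^2/D$ in the metric
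$c^{-2}dx^2$, where $D$ is the diffusion coefficient. This yields a weighted
inequality that separates $c$ from the optical unknowns
(Proposition~\ref{prop:UP}). Uniqueness and Lipschitz stability follow
(Theorems~\ref{thm:uniq} and~\ref{thm:stab}). In three dimensions, eight generic
illuminations suffice (Corollary~\ref{cor:generic}).

Several other ingredients are borrowed. The passage from a weighted inequality
to uniqueness and stability is the method of Bukhgeim and Klibanov \cite{BK}, as
developed in \cite{IY,SU1}. Eliminating unknown coefficients through linear
relations among solutions goes back to \cite{BU}. The use of a second large
parameter to absorb borderline terms comes from \cite{FI,EI}, and the way we
count illuminations follows \cite{AC}.

The plan is the following. Section~\ref{sec:model} describes the model and the
Carleman estimates. Section~\ref{sec:sep} introduces complete sets and contains
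the main results, which are applied to generic media in
Section~\ref{sec:generic}. Section~\ref{sec:concl} discusses what remains open.
The uncertainty principle is proved in Appendix~\ref{app}.

\section{Photoacoustic tomography and Carleman estimates}\label{sec:model}

\subsection{Introduction to the photoacoustic model}

Let $d\ge2$ and let $\Omega\subset\R^d$ be a smooth bounded connected open set.
Fix a compact set $K$, where the speed is unknown, and an open set $U$ with
$K\subset U\Subset\Omega$. A \emph{medium} is a quadruple $(c,\Gamma,\mu,D)$
such that $c\in C^\infty(\R^d)$ is positive and equal to $1$ outside $\Omega$,
the functions $\mu,D\in C^\infty(\overline\Omega)$ are positive, and
$\Gamma\in C^\infty(\overline\Omega)$ is positive on $\overline U$.

Given illuminations $\phi_1,\dots,\phi_N\in C^\infty(\bo)$, the light
intensities solve
\[
-\dv(D\nabla u_i)+\mu u_i=0\ \text{ in }\Omega,\qquad u_i=\phi_i\ \text{ on }\bo.
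\]
Set $f_i=\Gamma\mu u_i$ in $\Omega$ and $f_i=0$ outside, and write
$f=(f_1,\dots,f_N)$. The $\R^N$-valued pressure $p$ is the solution, even in
$t$, of
\[
\Box p:=c^{-2}\partial_t^2p-\Delta p=0\ \text{ in }\R^d\times\R,\qquad
p(\cdot,0)=f,\quad\partial_tp(\cdot,0)=0.
\]
The data are the values of $p$ on $\bo\times(0,T)$. Since $f$ may jump across
$\bo$, they are understood as the trace of $\int_0^tp\in C(\R;H^1(\R^d))$.

The function $\sqrt D u_i=f_i/\sqrt\kappa$ is annihilated by $\Delta-q$ on
$\overline U$, where
\[
\kappa=\frac{\Gamma^2\mu^2}{D},\qquad q=\frac\mu D+\frac{\Delta\sqrt D}{\sqrt D}.
\]
Hence, on $\overline U$,
\begin{equation}\label{eq:opt}
\Delta f=b\cdot\nabla f+Vf,\qquad b=\nabla\log\kappa,\quad
V=q+\tfrac12\dv b-\tfrac14|b|^2 .
\end{equation}
Knowing $(b,V)$ amounts to knowing $q$ and, up to a locally constant factor,
$\kappa$. Even when $c$ is known, the data contain no optical information in
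the interior beyond $\kappa$ and $q$ \cite{BR}.

\subsection{Introduction to Carleman estimates}

Let $g=c^{-2}dx^2$. We assume throughout that there are a smooth bounded open
set $\Omega'\Supset\Omega$ and $\rho\in C^\infty(\overline{\Omega'})$ such that
\begin{equation}\label{eq:G}
\nabla\rho\neq0,\quad\Hess_g\rho\ge2g\ \text{ on }\overline{\Omega'},\qquad
T>T_0:=(\max\rho-\min\rho)^{1/2}.
\end{equation}
For $c=1$ one can take $\rho=|x-x_0|^2$ with $x_0\notin\overline{\Omega'}$. Fix
$\alpha\in(0,1)$ and $T_1\in(0,T)$ with $\alpha T_1^2>T_0^2$. For
$\lambda,s\ge1$ put
\[
\varphi=e^{\lambda\rho},\qquad\tau=s\lambda\varphi,\qquad
\Phi(x,t)=e^{\lambda(\rho(x)-\alpha t^2)},\qquad
\norm{v}_\omega^2=\int_\omega|v|^2e^{2s\varphi}\,dx,
\]
and $\norm{\cdot}=\norm{\cdot}_{\Omega'}$. Unweighted norms always display the
name of the space. We always take $s$ so large that $\tau\ge\lambda^2$ on
$\Omega'$.

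The first estimate is of standard type \cite{FI,EI}. Since the power of
$\lambda$ is essential for us, a proof is included in \S\ref{app:ell}.

\begin{lem}\label{lem:ell}
Let $\omega\Subset\omega'\subset\Omega'$ be open. There are $\lambda_0$ and $C$,
independent of $\lambda$ and $s$, such that for $\lambda\ge\lambda_0$,
$|a|\le1$ and $v\in C^\infty(\overline{\omega'})$,
\begin{gather}
\norm{\tau v}_\omega\le C\norm{\,|\nabla v|+|v|\,}_{\omega'},\label{eq:first}\\
\norm{\tau^{a+\frac32}v}_\omega+\norm{\tau^{a+\frac12}\nabla v}_\omega
+\norm{\tau^{a-\frac12}\nabla^2v}_\omega
\le\frac{C}{\sqrt\lambda}\norm{\tau^a(|\Delta v|+|\nabla v|+|v|)}_{\omega'}.
\label{eq:ell}
\end{gather}
\end{lem}

For the wave operator we use the following classical result
\cite[Chapter 4]{BY}, \cite[Chapter 28]{Ho}. Under \eqref{eq:G}, for every
sufficiently large $\lambda$ there is $C$ such that, for all large $s$ and all
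$z\in C_c^\infty(\Omega'\times(-T,T))$,
\begin{equation}\label{eq:wave}
\iint\bigl(s|\nabla_{x,t}z|^2+s^3|z|^2\bigr)e^{2s\Phi}\le C\iint|\Box z|^2e^{2s\Phi}.
\end{equation}

\begin{lem}\label{lem:trace}
For $\lambda$, $s$ and $z$ as in \eqref{eq:wave}, and $v\in L^2(\Omega')$,
\[
\norm{z(\cdot,0)}^2+\norm{\nabla z(\cdot,0)}^2\le C\iint|\Box z|^2e^{2s\Phi},
\qquad
\int_{-T}^T\!\int_{\Omega'}|v|^2e^{2s\Phi}\le\frac{C}{\sqrt s}\norm{v}^2,
\]
where $C$ may depend on $\lambda$ but not on $s$.
\end{lem}

\begin{proof}
Let $\mathcal E(t)=\int(c^{-2}|z_t|^2+|\nabla z|^2+|z|^2)e^{2s\Phi}dx$. An
integration by parts gives
$\mathcal E'\le\int|\Box z|^2e^{2s\Phi}dx+Cs\mathcal E$. Integrating over
$(-T,0)$ and using \eqref{eq:wave} proves the first bound. The second holds
because $\Phi(x,t)\le\varphi(x)-\varepsilon t^2$ for $|t|\le T$ and some
$\varepsilon>0$.
\end{proof}

We shall also need Tataru's unique continuation theorem \cite{Ta}, in the form
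given in \cite[Section 2]{SU1}. Let a smooth curve of $g$-length $r$ join $y$ to
$x$. If $z\in H^1_{\rm loc}$ solves $\Box z=0$ near this curve for $|t|<T$, and
vanishes near $\{y\}\times(-T,T)$, then $z$ vanishes near $(x,t)$ whenever
$|t|<T-r$.

\section{Multiple illuminations for the separation of the sound speed}\label{sec:sep}

\subsection{Introduction and main assumptions}

We compare the true medium with a second one,
$(\tilde c,\tilde\Gamma,\tilde\mu,\tilde D)$, illuminated by
$\tilde\phi_1,\dots,\tilde\phi_N$. All its quantities carry a tilde. The only
relation imposed between the two is
\[
\tilde c=c\quad\text{outside }K .
\]
In particular, \eqref{eq:G} concerns $c$ alone. Fix a sufficiently large integer
$m=m(d)$. Let $M$ bound $\sup_U1/\tilde\Gamma$ and the $C^m$ norms of
$\tilde c^{\pm1}$, $\tilde\mu^{\pm1}$, $\tilde D^{\pm1}$, $\tilde\Gamma$ and
$\tilde\phi_i$. Unless otherwise stated, constants depend only on $M$, the
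geometry, $T$, the true medium and its illuminations.

On $\overline U$ define $F_0=f$ and $F_{k+1}=c^2\Delta F_k$, so that
$F_k=\partial_t^{2k}p(\cdot,0)$. The errors are measured by
\[
\gamma=c^{-2}-\tilde c^{-2},\qquad E_k=F_k-\tilde F_k,\qquad
R_n=\sum_{k=0}^n\bigl(|E_k|+|\nabla E_k|\bigr).
\]
They satisfy
\begin{equation}\label{eq:Ek}
\Delta E_k=\gamma F_{k+1}+\tilde c^{-2}E_{k+1}.
\end{equation}
Thus the same scalar $\gamma$ enters all $N$ components. By \eqref{eq:opt},
however,
\begin{equation}\label{eq:F1}
F_1=B\cdot\nabla f+Wf,\qquad B=c^2b,\quad W=c^2V .
\end{equation}
So $\gamma F_1$ is a combination of $f$ and $\nabla f$, exactly like the effect
of an error in $b$ and $V$. This is the ambiguity mentioned in the introduction.

To go past it, introduce the vector fields $Z_{jl}=B_l\partial_j-B_j\partial_l$,
which are tangent to the level sets of $\kappa$, and the symmetric matrix
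\begin{equation}\label{eq:S}
S_{jk}=\frac{c^2}{2}(\partial_jB_k+\partial_kB_j)+B_jB_k
=\frac{c^2}{2\kappa}\bigl(\partial_j(c^2\partial_k\kappa)+\partial_k(c^2\partial_j\kappa)\bigr).
\end{equation}
Its trace-free part $S^\circ$ is $c^4/\kappa$ times the trace-free part of
$\Hess_g\kappa$. We write $Zv$ for the array $(Z_{jl}v)_{j,l}$ and
$S:\nabla^2f=\sum_{j,k}S_{jk}\partial_j\partial_kf$. Let $\Pi(x)$ be the
orthogonal projection of $\R^N$ onto the orthogonal complement of
$f(x),\partial_1f(x),\dots,\partial_df(x)$. Since $\Pi\Delta f=0$, we may set
\[
\Theta:=\Pi(S:\nabla^2f)=\Pi(S^\circ:\nabla^2f).
\]

\begin{defn}\label{def:complete}
The set $\{\phi_1,\dots,\phi_N\}$ is \emph{complete} for the true medium if, at
every point of $K$,
\begin{description}
\item[CS1] the vectors $f,\partial_1f,\dots,\partial_df\in\R^N$ are linearly
independent;
\item[CS2] $|\Theta|+|Z\Theta|>0$.
\end{description}
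\end{defn}

Condition CS1 is familiar from quantitative photoacoustics, and it makes $\Pi$
smooth near $K$. Condition CS2 asks for one more direction in $\R^N$, which no
error in the optical coefficients can reach. The term $Z\Theta$ allows this
direction to degenerate at some points, and is what lets us treat generic media
in the plane. Both conditions involve only the true medium.

\subsection{The uncertainty principle}

The next result plays the part of the uncertainty principles of \cite{AA}. It
says that a wrong speed cannot leave $p$ and its first six time derivatives
almost unchanged at $t=0$, whatever the second optical medium is. Its proof is
in \S\ref{app:UP}.

\begin{prop}\label{prop:UP}
Let $\{\phi_1,\dots,\phi_N\}$ be complete. There is $\lambda_1$ such that
\[
\norm{\gamma}\le\norm{R_3}_U\qquad\text{whenever }\lambda\ge\lambda_1
\text{ and }\tau\ge\lambda^2\text{ on }\Omega'.
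\]
\end{prop}

\begin{rem}\label{rem:deg}
CS1 alone does not imply this inequality. If $\kappa$ is constant and $q=0$ on
$U$, then $f$ is harmonic there. Changing only the speed then gives $R_3=0$ on
$U$, for any number of illuminations.
\end{rem}

\subsection{Main results}

The first theorem allows the initial pressure to jump across $\bo$, as it does
in the physical model.

\begin{thm}\label{thm:uniq}
Assume \eqref{eq:G} and let $\{\phi_1,\dots,\phi_N\}$ be complete. If
$p=\tilde p$ on $\bo\times(0,T)$, then $c=\tilde c$ and $f=\tilde f$ in $\R^d$,
and $b=\tilde b$ and $V=\tilde V$ on $K$.
\end{thm}

When the initial pressures are smooth, the recovery is also stable.

\begin{thm}\label{thm:stab}
Assume \eqref{eq:G}, let $\{\phi_1,\dots,\phi_N\}$ be complete, and suppose that
$\Gamma$ and $\tilde\Gamma$ vanish near $\bo$. Then
\begin{multline*}
\norm{c-\tilde c}_{L^2(\Omega)}+\norm{f-\tilde f}_{H^2(\Omega)}
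+\norm{b-\tilde b}_{L^2(K)}+\norm{V-\tilde V}_{L^2(K)}\\
\le C\norm{p-\tilde p}_{H^7(\bo\times(0,T))}.
\end{multline*}
\end{thm}

Neither theorem requires the two media to be close. In both proofs we fix
$\lambda$ so large that Proposition~\ref{prop:UP} and Lemma~\ref{lem:trace}
apply, and constants may depend on it. We write $w=p-\tilde p$ and
$z_k=\partial_t^{2k}w$ for $0\le k\le3$. Wherever the pressures are smooth,
\begin{equation}\label{eq:zk}
\Box z_k=-\gamma\,\partial_t^{2k+2}\tilde p,\qquad z_k(\cdot,0)=E_k,\qquad
\partial_tz_k(\cdot,0)=0 .
\end{equation}
Subtracting the two versions of \eqref{eq:opt} also gives, on $U$,
\begin{equation}\label{eq:bV}
(b-\tilde b)\cdot\nabla f+(V-\tilde V)f=\Delta E_0-\tilde b\cdot\nabla E_0-\tilde VE_0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Here constants may depend on everything except $s$. The function $\int_0^tw$ has
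finite energy and solves the homogeneous wave equation for
$x\notin\supp\gamma$. In $\R^d\setminus\overline\Omega$ it has zero initial data
and zero Dirichlet data, so it vanishes there for $|t|<T$. By unique
continuation:
\begin{itemize}
\item[($*$)] if a curve of $g$-length $r$ joins $x$ to
$\R^d\setminus\overline\Omega$ and avoids $\supp\gamma$, then $w=0$ near $(x,t)$
for $|t|<T-r$.
\end{itemize}
Along an ascending gradient line of $\rho$ in the metric $g$, parametrized by
arc length $r$, we have
$\frac{d}{dr}|\nabla_g\rho|_g=\Hess_g\rho(\dot x,\dot x)\ge2$. Hence $\rho$
grows by at least $r^2$, and the line leaves $\overline\Omega$ within length
$T_0$.

Suppose that $\gamma\not\equiv0$, and let $\sigma=\max_{\supp\gamma}\rho$. Apply
($*$) to the gradient lines issued from $\Omega\cap\{\rho>\sigma\}$, and to
short segments crossing $\bo$. We obtain $t_0\in(0,T)$ and a compact set $K'$,
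with $\overline U\subset K'\subset\Omega$, such that
\[
\supp w(\cdot,t)\subset K'\cap\{\rho\le\sigma\},\qquad|t|<t_0 .
\]
After decreasing $t_0$, finite speed of propagation shows that $p$ and
$\tilde p$ are smooth near $K'\times[-t_0,t_0]$. Thus $w$ is smooth for
$|t|<t_0$.

Take $\theta\in C_c^\infty(-t_0,t_0)$ with $\theta=1$ on $[-t_0/2,t_0/2]$. By
\eqref{eq:zk},
\[
\Box(\theta z_k)=-\theta\gamma\,\partial_t^{2k+2}\tilde p
+c^{-2}(2\theta'\partial_tz_k+\theta''z_k).
\]
The last term is bounded, and is supported where $\Phi\le e^{\lambda\sigma'}$,
with $\sigma'=\sigma-\alpha t_0^2/4$. Proposition~\ref{prop:UP} and
Lemma~\ref{lem:trace} give
\[
\norm{\gamma}^2\le\norm{R_3}_U^2\le Cs^{-1/2}\norm{\gamma}^2+C\exp(2se^{\lambda\sigma'}).
\]
Therefore $\int\gamma^2\exp(2s(e^{\lambda\rho}-e^{\lambda\sigma'}))\,dx$ stays
bounded as $s\to\infty$. This forces $\gamma=0$ on $\{\rho>\sigma'\}$, against
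the definition of $\sigma$. So $c=\tilde c$.

Now ($*$) applies to every gradient line, and $w=0$ for $|t|<T-T_0$. Hence
$f=\tilde f$. The remaining claims follow from \eqref{eq:bV} and CS1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
The pressures are now smooth everywhere. The functions $E_k$ are defined on
$\R^d$ and supported in $\Omega$, and \eqref{eq:Ek} holds in $\R^d$. Energy
estimates and the Sobolev embedding give $|\partial_t^j\tilde p|\le C$ for
$j\le8$ and $|t|\le T$. Put
\[
\delta=\norm{w}_{H^7(\bo\times(0,T))},\qquad
X=\norm{\gamma}_{L^2(\Omega)}+\norm{R_3}_{L^2(\Omega)}.
\]
For $|t|\le T$ we have
\begin{equation}\label{eq:energy}
\norm{(z_k,\nabla_{x,t}z_k)(t)}_{L^2(\R^d)}\le CX,\qquad
\norm{(z_k,\nabla_{x,t}z_k)(t)}_{L^2(\R^d\setminus\Omega)}\le C\delta .
\end{equation}
The first bound is the energy estimate for \eqref{eq:zk}. The second is the
energy estimate for the exterior Dirichlet problem with zero initial data and
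compatible $H^1$ boundary data \cite{LLT}, applied to $z_k$.

Choose $\chi\in C_c^\infty(\Omega')$ equal to $1$ near $\overline\Omega$, and
$\theta\in C_c^\infty(-T,T)$ equal to $1$ on $[-T_1,T_1]$. Then
$\Box(\theta\chi z_k)$ is the sum of $-\theta\gamma\partial_t^{2k+2}\tilde p$ and
of two terms of first order in $z_k$. One is supported outside $\Omega$. The
other is supported in $\{|t|\ge T_1\}$, where
\[
\Phi\le\varphi_-:=e^{\lambda(\max\rho-\alpha T_1^2)}<\min\varphi .
\]
By Lemma~\ref{lem:trace} and \eqref{eq:energy},
\[
\norm{R_3}^2\le Cs^{-1/2}\norm{\gamma}^2+Ce^{2s\varphi_-}X^2+Ce^{Cs}\delta^2 .
\]
Proposition~\ref{prop:UP} gives $\norm{\gamma}\le\norm{R_3}$, and so
$X\le2e^{-s\min\varphi}\norm{R_3}$. For a fixed large $s$ the first two terms on
the right are absorbed, and we get $X\le C\delta$. This bounds $c-\tilde c$. By
\eqref{eq:Ek} it also bounds $\Delta E_0$ in $L^2$, hence the compactly
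supported function $E_0$ in $H^2$. Finally, \eqref{eq:bV} and CS1 bound
$b-\tilde b$ and $V-\tilde V$ in $L^2(K)$.
\end{proof}

\section{Applications to generic media}\label{sec:generic}

\subsection{Nondegenerate media}

We call a medium \emph{nondegenerate} if $S^\circ$ and $ZS^\circ$ have no common
zero in $K$. This depends only on $c$ and $\kappa$.

\begin{example}
Let $c=1$. The medium is nondegenerate if $\nabla^2\kappa$ is nowhere a multiple
of the identity on $K$, for instance if $\kappa=1+x_1^2$. It is degenerate if
$\kappa=1+|x|^2$, or if $\kappa$ is constant near a point of $K$.
\end{example}

\begin{prop}\label{prop:media}
For every sound speed, the optical coefficients $(\Gamma,\mu,D)$ that give a
nondegenerate medium form an open dense set in the $C^\infty$ topology.
\end{prop}

\begin{proof}
Openness follows from the compactness of $K$. Let $\mathrm{Sym}_0$ be the space
of trace-free symmetric matrices. By \eqref{eq:S},
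$S^\circ=c^2\kappa^{-1}\Sigma[\kappa]$, where $\Sigma$ is a linear differential
operator with principal part $c^2(\nabla^2\,\cdot\,)^\circ$. Let $P$ range over
the polynomials of degree at most $2$. For each $x\in U$ the affine map
\[
P\mapsto\bigl(\nabla(\kappa+P)(x),\,\Sigma[\kappa+P](x)\bigr)\in\R^d\times\mathrm{Sym}_0
\]
is onto. By the parametric transversality theorem, for almost every $P$ the
functions $\nabla(\kappa+P)$ and $\Sigma[\kappa+P]$ have no common zero in $U$,
and $0$ is a regular value of $\Sigma[\kappa+P]$.

If $d\ge3$, then $\dim\mathrm{Sym}_0>d$ and $\Sigma[\kappa+P]$ has no zero. If
$d=2$, at each of its zeros the differential is invertible and the field
$Z_{12}$ associated with $\kappa+P$ is nonzero. In both cases $\kappa+P$ is
nondegenerate for almost every small $P$. It is realized by multiplying $\Gamma$
by a smooth function that is close to $1$ and equals $(1+P/\kappa)^{1/2}$ near
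$K$.
\end{proof}

\subsection{Complete sets of illuminations}

\begin{prop}\label{prop:illum}
If the medium is nondegenerate and $N\ge2d+2$, then the complete sets form an
open dense subset of $C^\infty(\bo)^N$.
\end{prop}

\begin{proof}
Openness is again clear. Write $f_\phi=\Gamma\mu u_\phi$ for the scalar initial
pressure due to one illumination $\phi$. We claim that for each $x\in U$ the map
\[
J_x\phi=\bigl(f_\phi,\nabla f_\phi,(\nabla^2f_\phi)^\circ\bigr)(x)
\in\R\times\R^d\times\mathrm{Sym}_0
\]
is onto. Otherwise there is a nonzero distribution $\ell$ supported at $x$, of
order at most $2$ and with trace-free second-order part, that annihilates every
$u_\phi$. Let $G$ solve $-\dv(D\nabla G)+\mu G=\ell$ with $G=0$ on $\bo$. By
Green's formula the normal derivative of $G$ vanishes on $\bo$. By elliptic
unique continuation, $G$ is supported at $x$. Comparing orders gives
$G=t\delta_x$ for some $t\in\R$. The second-order part of $\ell$ is then
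$-tD(x)I$, which is trace-free only if $t=0$. Thus $\ell=0$, a contradiction.

By compactness there are a finite-dimensional space
$\mathcal V\subset C^\infty(\bo)$ and a neighborhood $U'$ of $K$ such that
$J_x|_{\mathcal V}$ is onto for all $x\in U'$. Fix
$\phi^0\in C^\infty(\bo)^N$ and a smooth field $Q\colon U'\to\mathrm{Sym}_0$.
The map
\[
\{x\in U':Q(x)\ne0\}\times(\phi^0+\mathcal V^N)\ni(x,\phi)\longmapsto
\bigl[f,\partial_1f,\dots,\partial_df,Q:\nabla^2f\bigr](x)
\]
is a submersion into $\R^{N\times(d+2)}$. The matrices of rank less than $d+2$
form finitely many manifolds of codimension at least $N-d-1>d$. Their preimage
therefore projects onto a null subset of $\phi^0+\mathcal V^N$. So for almost
every $\phi$ the matrix has rank $d+2$ wherever $Q\ne0$.

Apply this to $Q=S^\circ$ and to all the fields $Q=Z_{jl}S^\circ$, and let
$x\in K$. If $S^\circ(x)\ne0$, we obtain CS1 at $x$ and $\Theta(x)\ne0$. If
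$S^\circ(x)=0$, then $Q=Z_{jl}S^\circ$ is nonzero at $x$ for some $j,l$. We
obtain CS1 at $x$ and $Z_{jl}\Theta(x)=\Pi(Q:\nabla^2f)(x)\neq0$. Hence there
are complete sets arbitrarily close to $\phi^0$.
\end{proof}

\begin{cor}\label{cor:generic}
Let $d\ge2$ and assume \eqref{eq:G}. For an open dense set of optical
coefficients, and for each of them an open dense set of $(2d+2)$-tuples of
illuminations, the conclusion of Theorem~\ref{thm:uniq} holds for every second
medium with $\tilde c=c$ outside $K$ that produces the same data. If $\Gamma$
and $\tilde\Gamma$ vanish near $\bo$, the estimate of Theorem~\ref{thm:stab}
holds.
\end{cor}

This is immediate from Propositions~\ref{prop:media} and~\ref{prop:illum}. Since
positivity is an open condition, the illuminations can be taken positive.

\section{Conclusions}\label{sec:concl}

For generic smooth optical coefficients, finitely many illuminations determine
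the sound speed without any knowledge of the optical medium. The data then yield
as much optical information on $K$ as they would if the speed were known. The
mechanism is that an error in the speed is shared by all the measurements, and
that the optical coefficients can hide it only where the Hessian of
$\Gamma^2\mu^2/D$ degenerates.

Our results do not cover degenerate media, which include those that are
optically homogeneous on part of $K$. They do not cover discontinuous
coefficients either. We do not know whether $2d+2$ is the smallest possible
number of illuminations, or whether \eqref{eq:G} is needed for uniqueness.
Nothing is claimed about a single measurement with an arbitrary source.

\appendix

\section{The uncertainty principle}\label{app}

\subsection{Proof of Lemma~\ref{lem:ell}}\label{app:ell}

It is enough to treat $v\in C_c^\infty(\Omega')$, with right-hand sides
$C\norm{\nabla v}$ and $C\lambda^{-1/2}\norm{\tau^a\Delta v}$, and then to use a
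cut-off function. Note that
\[
s\nabla\varphi=\tau\nabla\rho,\qquad\nabla\tau=\lambda\tau\nabla\rho,\qquad
s\nabla^2\varphi=\tau(\nabla^2\rho+\lambda\nabla\rho\otimes\nabla\rho).
\]
Integrating $\dv(\tau v^2e^{2s\varphi}\nabla\rho)$ gives
$\norm{\tau v}^2\le C\norm{\tau v}\norm{\nabla v}$, which proves
\eqref{eq:first}.

For \eqref{eq:ell} with $a=0$, put $y=e^{s\varphi}v$. Then
$e^{s\varphi}\Delta v=L_1y+L_2y$, where $L_1=\Delta+s^2|\nabla\varphi|^2$ is
symmetric and $L_2=-2s\nabla\varphi\cdot\nabla-s\Delta\varphi$ is antisymmetric.
Computing their commutator, we find for large $\lambda$ and some $c_0>0$
\begin{align*}
\norm{\Delta v}^2&\ge\int|L_1y|^2+4s\nabla^2\varphi(\nabla y,\nabla y)
+\bigl(4s^3\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-s\Delta^2\varphi\bigr)y^2\\
&\ge\int|L_1y|^2-C\tau|\nabla y|^2+c_0\lambda\tau^3y^2 .
\end{align*}
Integrating $\lambda\tau yL_1y$ by parts gives
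$\int\lambda\tau|\nabla y|^2\le\int|L_1y|^2+C\lambda\tau^3y^2$. So the negative
term is absorbed for large $\lambda$, and
\[
\lambda\norm{\tau^{3/2}v}^2+\lambda\norm{\tau^{1/2}\nabla v}^2\le C\norm{\Delta v}^2 .
\]
Next let $\eta=\tau^{-1/2}e^{s\varphi}$, so that $|\nabla^j\eta|\le C\tau^j\eta$
for $j=1,2$. The identity
$\norm{\nabla^2(\eta v)}_{L^2}=\norm{\Delta(\eta v)}_{L^2}$ yields
\[
\norm{\tau^{-1/2}\nabla^2v}\le C\bigl(\norm{\tau^{-1/2}\Delta v}
+\norm{\tau^{1/2}\nabla v}+\norm{\tau^{3/2}v}\bigr)\le C\lambda^{-1/2}\norm{\Delta v}.
\]
For general $a$, apply this case to $\tau^av$. Since
$|\nabla^j\tau^a|\le C\lambda^j\tau^a$ and $\tau\ge\lambda^2$, each additional
term is at most $C\lambda^{-1/2}$ times the left-hand side of the desired
inequality, and is absorbed. \qed

\subsection{Proof of Proposition~\ref{prop:UP}}\label{app:UP}

Shrink $U$ so that CS1 holds on $\overline U$. Write
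\[
e=E_0,\qquad h=\Pi e,\qquad R=R_2 .
\]
In this subsection all constants are independent of $\lambda$ and $s$, and
repeated indices are summed. The algebraic part of the argument is contained in
the following lemma.

\begin{lem}\label{lem:point}
At every point of $U$,
\begin{align}
|B|^2|\nabla^2e|+|Z\gamma|&\le C(|\nabla Ze|+|\gamma|+R),\label{eq:a}\\
|\Delta Ze|&\le C(|\nabla^2e|+|\gamma|+R),\label{eq:b}\\
|\Delta h|&\le C(|e|+|\nabla e|),\label{eq:c}\\
|\Theta|\,|\gamma|&\le C(|\nabla Ze|+|\nabla^2h|+R).\label{eq:d}
\end{align}
\end{lem}

\begin{proof}
By the definition of $Z_{jl}$,
\begin{equation}\label{eq:Z1}
B_l\partial_j\partial_ke-B_j\partial_l\partial_ke=\partial_kZ_{jl}e+O(R).
\end{equation}
Contracting $k$ with $l$ and using \eqref{eq:Ek}, we obtain
\begin{equation}\label{eq:Z2}
B_l\partial_j\partial_le=\gamma B_jF_1+O(|\nabla Ze|+R).
\end{equation}
Multiplying \eqref{eq:Z1} by $B_l$ and inserting \eqref{eq:Z2} gives the bound
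for $|B|^2|\nabla^2e|$ in \eqref{eq:a}.

Let $\beta=B-\tilde B$. The two versions of \eqref{eq:F1} give
\[
E_1=\beta\cdot\nabla f+(W-\tilde W)f+\tilde B\cdot\nabla e+\tilde We .
\]
By CS1 there are smooth $\pi_1,\dots,\pi_d\colon\overline U\to\R^N$ with
$\pi_k\cdot f=0$ and $\pi_k\cdot\partial_jf=\delta_{jk}$. Thus
\[
\beta_k=\pi_k\cdot(E_1-\tilde B_l\partial_le-\tilde We),\qquad|\beta|\le CR .
\]
We differentiate this formula. Since $\nabla^2e$ is bounded, replacing
$\tilde B_l\partial_j\partial_le$ by $B_l\partial_j\partial_le$ costs
$O(|\beta|)=O(R)$. By \eqref{eq:Z2} and $\pi_k\cdot F_1=B_k$,
\begin{equation}\label{eq:dbeta}
\partial_j\beta_k=-\gamma B_jB_k+O(|\nabla Ze|+R).
\end{equation}
Now $\gamma B+\tilde c^{-2}\beta=b-\tilde b$ is a gradient. The vanishing of its
curl gives $|Z\gamma|\le C(|\gamma|+|\beta|+|\nabla\beta|)$, which completes the
proof of \eqref{eq:a}. By \eqref{eq:Ek},
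\[
\Delta Z_{jl}e=Z_{jl}\Delta e+O(|\nabla^2e|+R)
=F_1Z_{jl}\gamma+O(|\nabla^2e|+|\gamma|+R).
\]
Together with \eqref{eq:a} and $|\nabla Ze|\le C(|\nabla^2e|+R)$, this proves
\eqref{eq:b}. Applying $\Pi$ to \eqref{eq:bV} gives
$\Pi\Delta e=\Pi(\tilde b\cdot\nabla e+\tilde Ve)$, and \eqref{eq:c} follows.

For \eqref{eq:d}, apply $c^2\Delta$ to \eqref{eq:F1} and eliminate $\Delta f$
and $\nabla\Delta f$ by means of \eqref{eq:opt}. Second derivatives of $f$ arise
only from $2\partial_jB_k\,\partial_j\partial_kf$ and $B\cdot\nabla\Delta f$, so
that
\[
F_2=A_{jk}\partial_j\partial_kf+Y\cdot\nabla f+Y_0f,\qquad
A_{jk}=2c^2\partial_jB_k+B_jB_k,
\]
with bounded coefficients $Y$ and $Y_0$. The analogous formula holds for
$\tilde F_2$. We have $\Pi\tilde f=-\Pi e$,
$\Pi\partial_j\tilde f=-\Pi\partial_je$ and
$\Pi\partial_j\partial_ke=\partial_j\partial_kh+O(R)$. Therefore
\begin{equation}\label{eq:E2}
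\Pi E_2=(A_{jk}-\tilde A_{jk})\,\Pi\partial_j\partial_kf+O(|\nabla^2h|+R).
\end{equation}
Finally, $c^2-\tilde c^2=-c^2\tilde c^2\gamma$ and \eqref{eq:dbeta} give
\begin{align*}
A_{jk}-\tilde A_{jk}&=2(c^2-\tilde c^2)\partial_jB_k+2\tilde c^2\partial_j\beta_k+O(R)\\
&=-2\tilde c^2\gamma\,(c^2\partial_jB_k+B_jB_k)+O(|\nabla Ze|+R).
\end{align*}
The symmetric part of the matrix in parentheses is $S$. So \eqref{eq:E2} reads
$\Pi E_2=-2\tilde c^2\gamma\Theta+O(|\nabla Ze|+|\nabla^2h|+R)$, which is
\eqref{eq:d}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:UP}]
Set $\cN=\norm{\gamma}+\norm{R_3}_U$, and recall that $\supp\gamma\subset K$ and
$\tau\ge\lambda^2$. The compact set $K_0=\{x\in K:\Theta(x)=0\}$, possibly
empty, is contained in $\{B\ne0\}$ by CS2. Choose open sets
\[
K\subset U_2\Subset U_1\Subset U,\qquad
K_0\subset U_5\Subset U_4\Subset U_3\Subset U_2\cap\{B\neq0\}.
\]

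\emph{Step 1: the estimate for $\Theta\gamma$.}
By \eqref{eq:Ek} and \eqref{eq:ell}, applied with $a=0$ to $E_0$, $E_1$ and
$E_2$,
\begin{equation}\label{eq:s1}
\norm{\tau^{1/2}R}_{U_1}+\norm{\tau^{-1/2}\nabla^2e}_{U_1}\le C\lambda^{-1/2}\cN .
\end{equation}
Next apply \eqref{eq:ell} to $Ze$ with $a=-1/2$, and to $h$ with $a=1/2$. By
\eqref{eq:b}, \eqref{eq:c} and \eqref{eq:s1},
\begin{equation}\label{eq:s2}
\begin{aligned}
\norm{\nabla Ze}_{U_2}&\le C\lambda^{-1/2}
\norm{\tau^{-1/2}(|\nabla^2e|+|\gamma|+R)}_{U_1}\le C\lambda^{-1}\cN,\\
\norm{\nabla^2h}_{U_2}&\le C\lambda^{-1/2}\norm{\tau^{1/2}R}_{U_1}\le C\lambda^{-1}\cN .
\end{aligned}
\end{equation}
Note that the powers of $\tau$ cancel exactly, so that the whole gain comes from
$\lambda$. Now \eqref{eq:d}, \eqref{eq:s1} and \eqref{eq:s2} give
\begin{equation}\label{eq:s3}
\norm{\Theta\gamma}_K\le C\lambda^{-1}\cN .
\end{equation}

\emph{Step 2: a better estimate near $K_0$.}
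By \eqref{eq:a} and \eqref{eq:s2},
\begin{equation}\label{eq:s4}
\norm{\nabla^2e}_{U_3}+\norm{Z\gamma}_U\le C\cN .
\end{equation}
Then \eqref{eq:first}, applied to $e$ and $\nabla e$, gives
$\norm{\tau(|e|+|\nabla e|)}_{U_4}\le C\cN$. Apply \eqref{eq:ell} on
$U_5\Subset U_4$ to $Ze$ with $a=0$, and to $h$ with $a=1$. By \eqref{eq:b} and
\eqref{eq:c},
\[
\norm{\tau^{1/2}\nabla Ze}_{U_5}+\norm{\tau^{1/2}\nabla^2h}_{U_5}\le C\lambda^{-1/2}\cN .
\]
With \eqref{eq:d} and \eqref{eq:s1}, this yields
\begin{equation}\label{eq:s5}
\norm{\tau^{1/2}\Theta\gamma}_{U_5}\le C\lambda^{-1/2}\cN .
\end{equation}

\emph{Step 3: $\gamma$ cannot concentrate on $K_0$.}
We argue as in the proof of Heisenberg's inequality. Let $X$ be one of the
fields $Z_{jl}$. For $G\in C_c^\infty(U)$,
\begin{equation}\label{eq:ibp}
\int\bigl(XG+2\tau(X\rho)G+(\dv X)G\bigr)e^{2s\varphi}\,dx=0 .
\end{equation}
The choice $G=(X\rho)\gamma^2$, together with \eqref{eq:s4}, gives
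$\norm{\tau^{1/2}(X\rho)\gamma}_U\le C\cN$. Now take
$0\le\chi\in C_c^\infty(U_5)$ with $\chi=1$ on $K_0$, and choose
$G=\chi\gamma^2\,\Theta\cdot X\Theta$ in \eqref{eq:ibp}. We obtain
\begin{align*}
\int\chi|X\Theta|^2\gamma^2e^{2s\varphi}
&\le C\int_{U_5}|\Theta||\gamma|\bigl(|\gamma|+|X\gamma|+\tau|X\rho||\gamma|\bigr)e^{2s\varphi}\\
&\le C\norm{\tau^{1/2}\Theta\gamma}_{U_5}\,\cN\le C\lambda^{-1/2}\cN^2,
\end{align*}
by \eqref{eq:s4} and \eqref{eq:s5}.

By CS2, the function $|\Theta|^2+\chi|Z\Theta|^2$ has a positive minimum on $K$.
Summing the last inequality over the fields $Z_{jl}$ and adding the square of
\eqref{eq:s3}, we find $\norm{\gamma}^2\le C\lambda^{-1/2}\cN^2$. For large
$\lambda$ this gives $\norm{\gamma}\le\cN/2$, that is,
$\norm{\gamma}\le\norm{R_3}_U$.
\end{proof}

\end{document}
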